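\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Cos}{Cos}

\title{Thurston's metric and Mirzakhani's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare Thurston's asymmetric metric $d$ on Teichm\"uller space with its reverse. If $N$ is the dimension of Teichm\"uller space and $B$ is Mirzakhani's function, then
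$d(Y,X)\le N\,d(X,Y)+\log B(Y)-\log B(X)$ for all $X$ and $Y$. The constant $N$ is optimal in dimension $2$, and within a factor of $2$ of optimal in general. If a bounded additive error is allowed, the optimal constant is exactly $N/2$. As an application we answer a question of Papadopoulos and Th\'eret: the ratio $d(Y,X)/d(X,Y)$ is at most logarithmic in the reciprocal of the systole of $Y$, and this order is attained.
\end{abstract}

\section{Introduction}

Thurston \cite{Th} defined the distance $d(X,Y)$ between two marked hyperbolic surfaces as the logarithm of the best Lipschitz constant of a homeomorphism from $X$ to $Y$ that respects the markings. He showed that $d$ is a geodesic Finsler metric and that it is not symmetric. Among the problems at the end of their survey \cite{PT}, Papadopoulos and Th\'eret asked for a formula relating $d(X,Y)$ to $d(Y,X)$, for instance an inequality whose constant depends on the injectivity radii.

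By a theorem of Choi and Rafi \cite{CR}, the two distances differ by a bounded amount when $X$ and $Y$ lie in a given thick part. Lenzhen, Rafi and Tao \cite{LRT} estimate each distance on all of Teichm\"uller space using finitely many curves. Both results carry additive errors, so they say nothing about nearby points, tangent vectors or lengths of paths. For the Lipschitz metric on Outer space, Algom-Kfir and Bestvina \cite{AB} proved that the Finsler norm becomes quasi-symmetric when a suitable exact $1$-form is added to it.

In this paper we show that the asymmetry of Thurston's metric is controlled, at every scale and with explicit constants, by the number of simple closed geodesics. Let $B(X)$ be the Thurston measure of the set of measured laminations of length at most $1$ on $X$. Mirzakhani \cite{Mi} proved that the number of simple closed geodesics of length at most $R$ on $X$ is asymptotic to a constant times $B(X)R^N$, where $N$ is the dimension of Teichm\"uller space.

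\begin{MT}
Let $\T$ be the Teichm\"uller space of a surface of genus $g$ with $p$ punctures, where $N=6g-6+2p>0$. For all $X,Y\in\T$,
\[
d(Y,X)\le N\,d(X,Y)+\log B(Y)-\log B(X).
\]
\end{MT}

The proof identifies the centroid of the unit ball in the cotangent space at $X$. It is $-\frac1{N+1}\,d\log B$.

As an application we solve the problem of Papadopoulos and Th\'eret with the optimal dependence on the systole (Theorem \ref{systole}):
\[
d(Y,X)\le C\,\max\Big\{1,\log\frac1{\sys Y}\Big\}\,d(X,Y).
\]
We also examine the constant $N$ (Theorems \ref{coarse} and \ref{optimal}). With a bounded additive error it can be replaced by $N/2$ and by nothing smaller. Without one it cannot be replaced by anything smaller than $N/2+1$, whatever function is used in place of $\log B$. So the Main Theorem is sharp for $N=2$. For $N>2$ we do not determine where in $[N/2+1,N]$ the best constant lies. Finally, we show that the symmetrization of $d$ is $(N+1)$-bi-Lipschitz to a Finsler metric (Theorem \ref{symm}), and that the left and right earthquake metrics are not bi-Lipschitz (Corollary \ref{quake}).

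\subsection{Teichm\"uller space and measured laminations}

Fix an oriented surface $S$ of genus $g$ with $p$ punctures. Put $k=3g-3+p\ge1$, so that $N=2k$. Points of $\T$ are marked complete hyperbolic structures of finite area on $S$. A \emph{curve} is an essential, nonperipheral simple closed curve. We write $\ML$ for the space of compactly supported measured laminations, $i(\cdot,\cdot)$ for intersection number, and $\ell_\lambda(X)$ for the length of $\lambda\in\ML$ on $X$.

Unless we say otherwise, $C$ denotes a constant depending only on $S$, which may change from line to line. The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ also depend only on $S$.

For $\lambda,\mu\in\ML$ put
\[
\Cos_X(\lambda,\mu)=\iint\cos\theta_X\,d\lambda\,d\mu .
\]
The integral is over the transverse crossings, a set of total mass $i(\lambda,\mu)$. Here $\theta_X\in(0,\pi)$ is the counterclockwise angle on $X$ from the leaf of $\lambda$ to the leaf of $\mu$. The following facts are in the papers of Kerckhoff \cite{K1,K2} and Wolpert \cite{Wo}.

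\begin{prop}\label{lengths}
\begin{enumerate}[(i)]
\item Each $\ell_\lambda$ is smooth. Both $\ell_\lambda(X)$ and its differential $d_X\ell_\lambda$ are continuous in $(\lambda,X)$ and homogeneous of degree $1$ in $\lambda$.
\item Any two points of $\T$ lie on an earthquake path, and every $\ell_\lambda$ is convex along it. In particular a critical point of $\ell_\lambda+\ell_\mu$ is a global minimum.
\item Let $\Omega_X$ be the symplectic form on $T_X^*\T$ dual to the Weil--Petersson form, suitably normalized. Then $\Omega_X(d_X\ell_\lambda,d_X\ell_\mu)=\Cos_X(\lambda,\mu)$.
\end{enumerate}
\end{prop}

The space $\ML$ is covered by the cones of weights of finitely many birecurrent train tracks, each cone having dimension $N$ \cite{PH}. In these coordinates intersection number is locally Lipschitz \cite{LS}, and the \emph{Thurston measure} $m$ is Lebesgue measure. The mapping class group preserves $m$ and acts ergodically \cite{Ma}. \emph{Mirzakhani's function} is
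\[
B(X)=m\{\lambda\in\ML\mid \ell_\lambda(X)\le1\}.
\]
It is invariant under the mapping class group.

\subsection{Thurston's metric on $\T$}

For $X,Y\in\T$ and $v\in T_X\T$, Thurston's distance and norm are given by
\[
d(X,Y)=\log\max_{\lambda\ne0}\frac{\ell_\lambda(Y)}{\ell_\lambda(X)},
\qquad
\|v\|=\max_{\lambda\neq0}\frac{d_X\ell_\lambda(v)}{\ell_\lambda(X)} .
\]
Each maximum equals the supremum over curves. The length of a piecewise $C^1$ path $c$ is $\len(c)=\int\|\dot c\|$. Define
\[
G_X:\ML\to T_X^*\T,\quad G_X(\lambda)=d_X\ell_\lambda,
\qquad\text{and}\qquad
K_X=G_X\{\lambda\mid\ell_\lambda(X)\le1\}.
\]
Thus $\|v\|=\max_{\xi\in K_X}\xi(v)$. We need three results from \cite{Th}.

\begin{prop}\label{thurston}
\begin{enumerate}[(i)]
\item $d(X,Y)$ is the minimum of the lengths of piecewise $C^1$ paths from $X$ to $Y$.
\item $G_X$ is a homeomorphism, and $K_X$ is a convex body with $0$ in its interior.
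\item Given $X\in\T$, $\mu\in\ML\setminus\{0\}$ and $t>0$, there is $Y\in\T$ with $d(Y,X)=t$ and $\ell_\mu(Y)=e^{-t}\ell_\mu(X)$.
\end{enumerate}
\end{prop}

We call a minimizing path in (i) a \emph{geodesic}. The point $Y$ in (iii) is found by moving backwards from $X$ along a stretch line whose lamination contains the support of $\mu$.

\subsection{Three examples}

Fix a pants decomposition $\alpha_1,\dots,\alpha_k$. Use Fenchel--Nielsen coordinates $(t_j,s_j)$ in which $\alpha_j$ has length $e^{-t_j}$ and a Dehn twist changes $s_j$ by $1$. For every curve $\gamma$ outside the decomposition there are real numbers $n_j(\gamma)$ such that, whenever all $t_j\ge0$,
\begin{equation}\label{FN}
\ell_\gamma=\sum_{j=1}^k i(\gamma,\alpha_j)\Big(2t_j+e^{-t_j}\,|n_j(\gamma)+s_j|+O(1)\Big).
\end{equation}
This is the length estimate of Choi, Rafi and Series \cite[Lemma 7.2]{CRS}, with the twisting of $\gamma$ rewritten by \cite[Lemma 3.5]{Min}.

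In the examples all $t_j$ are at least $T$, and $T\to\infty$. Dropping the terms $O(1)$ in \eqref{FN} then changes lengths by a factor $1+O(1/T)$. Our upper bounds on distances come from comparing the remaining sums term by term, together with the lengths of the $\alpha_j$.

\begin{example}\label{ex1}
Let $0<a\le T$. For $0\le j\le k$, let $X_j$ be the surface with all twist coordinates $0$, with $t_1=\dots=t_j=T+a$, and with $t_{j+1}=\dots=t_k=T$. Then
\[
d(X_{j-1},X_j)\le\log(1+a/T)+o(1),\qquad d(X_j,X_{j-1})\ge a .
\]
For $a=T$ the first distance is bounded and the second is at least $T$.
\end{example}

\begin{example}\label{ex2}
All $k$ curves can be lengthened at the price of one: $d(X_k,X_0)\le a+o(1)$. For $a=T$, the sum of the distances around the cycle $X_0,X_1,\dots,X_k,X_0$ is therefore at most $T+O(1)$. Around the reversed cycle it is at least $kT$.
\end{example}

\begin{example}\label{ex3}
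At small scales one can also twist at no extra cost. Keep $a$ fixed, and let $Z$ be obtained from $X_0$ by setting $s_1=2Te^T(e^a-1)$. For every real $n$,
\[
2T+e^{-T}|n+s_1|\le e^a\big(2T+e^{-T-a}|n|\big),
\]
so $d(X_k,Z)\le a+o(1)$.

Now take a curve $\gamma$ that crosses $\alpha_1$ and no other $\alpha_j$. After applying Dehn twists about $\alpha_1$ we may assume that $e^{-T}|n_1(\gamma)+s_1|=O(1)$. Divided by $2T\,i(\gamma,\alpha_1)$, its length tends to $1$ on $Z$ and to $2-e^{-a}$ on $X_k$. Hence $d(Z,X_k)\ge\log(2-e^{-a})-o(1)$.

Follow $X_0,X_1,\dots,X_k,Z$, and then repeat the construction starting from $Z$ with the opposite twist. The same estimates apply, and we return to $X_0$. The sum of the distances around this cycle is at most $2a+o(1)$. Around the reversed cycle it is at least $2ka+2\log(2-e^{-a})-o(1)$.
\end{example}

\subsection{Short markings and estimating distances}

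The material in this subsection is used only in Section \ref{apps}.

Build a pants decomposition $P_X$ of $X$ by repeatedly adding a shortest new curve disjoint from those already chosen. Its curves have length at most $C$. It contains every curve of length less than $1$, since such curves are pairwise disjoint. For $\alpha\in P_X$ let $\bar\alpha$ be a shortest curve among those that cross $\alpha$ minimally and miss the rest of $P_X$, and put $\bar{\bar\alpha}=\alpha$. These $2k$ curves form a \emph{short marking} $M_X$.

For a curve $\alpha$ put
\[
h_X(\alpha)=\max\Big\{0,\log\frac1{\ell_\alpha(X)}\Big\},
\qquad
u_X(\alpha)=h_X(\alpha)-\log\big(1+h_X(\alpha)\big).
\]
Thus $u_X(\alpha)$ is a nonnegative, nondecreasing, $1$-Lipschitz function of $h_X(\alpha)$, and it vanishes unless $\alpha\in P_X$. Let $\sys X$ be the length of a shortest curve on $X$, and put
\[
U(X)=\sum_\alpha u_X(\alpha),\qquad L(X)=\max\Big\{1,\log\frac1{\sys X}\Big\}.
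\]

\begin{prop}\label{markings}
\begin{enumerate}[(i)]
\item For all curves $\alpha,\gamma$ we have $\ell_\gamma(X)\ge 2\,i(\gamma,\alpha)\,h_X(\alpha)$.
\item For $\alpha\in P_X$ we have $\ell_{\bar\alpha}(X)=2\,i(\alpha,\bar\alpha)\,h_X(\alpha)+O(1)$ and $\ell_{\bar\alpha}(X)\gtrsim1$. Hence $\ell_\alpha(X)\,\ell_{\bar\alpha}(X)\asymp e^{-u_X(\alpha)}$.
\item For every curve $\gamma$ we have $\ell_\gamma(X)\asymp\sum_{\alpha\in M_X}i(\gamma,\alpha)\,\ell_{\bar\alpha}(X)$.
\item $e^{d(X,Y)}\asymp\max_{\alpha\in M_X}\ell_\alpha(Y)/\ell_\alpha(X)$.
\item $\log B(X)=U(X)+O(1)$.
\end{enumerate}
\end{prop}

Item (i) and the lower bounds in (ii) come from the collar lemma. For the rest of (ii) see \cite[\S3.1]{CRS}. Items (iii) and (iv) are Proposition 3.1 and Theorem E of \cite{LRT}. In (v) the lower bound is due to Mirzakhani \cite[Proposition 3.6]{Mi} and the upper bound to Arana-Herrera and Athreya \cite{AA}.

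\section{The cotangent ball}\label{ball}

To locate the centroid of $K_X$ we need to know that $G_X$ carries Thurston measure to a Lebesgue measure. This is an infinitesimal relative of the theorem of S\"ozen and Bonahon \cite{SB} that shear coordinates identify the Weil--Petersson and Thurston symplectic forms. We give a direct proof, which allows cusps.

The first lemma plays polynomial growth of the number of train paths against exponential convergence of geodesics. This technique comes from Birman--Series \cite{BS}, Thurston \cite{Th} and Bonahon \cite{Bo}.

\begin{lemma}\label{lip}
The map $G_X$ is Lipschitz on the cone of weights of any birecurrent train track $\tau$.
\end{lemma}

\begin{proof}
Fix $v\in T_X\T$. In this proof constants may depend on $X$, $\tau$ and $v$. By homogeneity and continuity, it suffices to show that
\[
|d\ell_w(v)-d\ell_{w'}(v)|\le C|w-w'|
\]
for integral weights $w,w'$.

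Draw the multicurve $w$ with $w(b)$ parallel strands over each branch $b$. For an oriented train path $q=(b_1,\dots,b_r)$, let $n_w(q)$ be the number of strands over $b_1$ that go on to follow $q$. We claim:
\begin{enumerate}[(a)]
\item $|n_w(q)-n_{w'}(q)|\le Cr\,|w-w'|$;
\item at most $Cr$ paths $q$ with $r$ branches have $n_w(q)>0$.
\end{enumerate}

Number the strands over each oriented branch from left to right. Passing from $b_j$ to $b_{j+1}$ shifts the numbers by a linear function of $w$ with bounded coefficients. So the strands that follow $q$ are given by an intersection of $r$ intervals, whose endpoints are linear in $w$ with coefficients of size at most $Cr$. This proves (a).

It also shows that the strands following $q$ are consecutive. For (b) it therefore suffices to count the pairs of adjacent oriented strands that separate within $r$ steps. Such a pair stays adjacent until it separates. At that moment its left member becomes the rightmost strand over some oriented branch. That branch and the number of steps determine the pair, which proves (b).

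Represent $v$ by a smooth family of hyperbolic metrics $g_t$. The first variation formula gives $d\ell_\gamma(v)=\int_\gamma\varphi(\dot\gamma)\,ds$ for every closed geodesic $\gamma$. Here $\varphi(e)=\frac12\dot g_0(e,e)$ is a smooth function on the unit tangent bundle.

Bi-infinite train paths of $\tau$ lift to uniform quasi-geodesics in the universal cover of $X$. Indeed, $\tau$ has arbitrarily small geodesic curvature in some hyperbolic metric \cite[Theorem 1.4.3]{PH}, and any two points of $\T$ are related by a bi-Lipschitz map. Given such a path $\sigma=(b_j)_{j\in\mathbb Z}$, choose a lift and let $\gamma_\sigma$ be the oriented geodesic with the same endpoints. Let $f(\sigma)$ be the signed integral of $\varphi$ along $\gamma_\sigma$ between the orthogonal projections of the initial and terminal points of $b_0$. These integrals telescope along a closed train path, so
\[
2\,d\ell_w(v)=\sum f(\sigma).
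\]
The sum has one term for each oriented strand of $w$, and $\sigma$ is the path traced out by that strand.

Suppose that $\sigma$ and $\sigma'$ agree for $|j|\le r$. Then $\gamma_\sigma$ and $\gamma_{\sigma'}$ stay a bounded distance apart for a length at least $\kappa r-C$ on each side of $b_0$, where $\kappa>0$ is fixed. So they are $Ce^{-\kappa r}$-close near $b_0$. All these geodesics project into one compact subset of $X$, over which $\varphi$ is bounded and Lipschitz. Hence $f$ is bounded and $|f(\sigma)-f(\sigma')|\le Ce^{-\kappa r}$.

Choose a bi-infinite extension of each finite train path, and let $F_r(\sigma)$ be the value of $f$ on the chosen extension of $(b_{-r},\dots,b_r)$. Put $f_0=F_0$ and $f_r=F_r-F_{r-1}$. Then $f=\sum_rf_r$, the function $f_r$ depends only on $2r+1$ branches, and $|f_r|\le Ce^{-\kappa r}$. By (a) and (b),
\[
2\,|d\ell_w(v)-d\ell_{w'}(v)|
\le\sum_{r\geq0}\sum_q|f_r(q)|\,|n_w(q)-n_{w'}(q)|
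\le C\sum_{r\geq0}(2r+1)^2e^{-\kappa r}\,|w-w'|,
\]
where $q$ runs over the paths with $2r+1$ branches. The series converges.
\end{proof}

\begin{lemma}\label{angles}
Fix $X,Y\in\T$ and $\lambda\in\ML$. For every $\varepsilon>0$ and all $\mu$ sufficiently close to $\lambda$,
\[
|\Cos_X(\lambda,\mu)-\Cos_Y(\lambda,\mu)|\le\varepsilon\, i(\lambda,\mu).
\]
\end{lemma}

\begin{proof}
We first show that $\sin\theta_X\to0$, uniformly over the crossings, as $\mu\to\lambda$. If not, there are $\mu_n\to\lambda$ and lifted leaves $a_n$ of $\lambda$ and $b_n$ of $\mu_n$ that cross at angles bounded away from $0$ and $\pi$. Since $\lambda$ has compact support, we may translate and pass to a subsequence so that $a_n\to a$ and $b_n\to b$, where $a$ crosses $b$. As $a$ is in the support of the lift of $\lambda$, it is a limit of lifted leaves $a_n'$ of $\mu_n$. For large $n$ the leaves $a_n'$ and $b_n$ of $\mu_n$ cross, which is impossible.

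The change of marking from $X$ to $Y$ induces a quasisymmetric map between the circles at infinity. It identifies the two sets of crossings, together with their measures. The angle between two crossing geodesics is a monotone function of the modulus of the quadrilateral formed by their endpoints, and a quasisymmetric map distorts moduli by a bounded factor. So $\theta_Y$ is near $0$ when $\theta_X$ is near $0$, and near $\pi$ when $\theta_X$ is near $\pi$. It follows that $\cos\theta_X-\cos\theta_Y\to0$ uniformly over the crossings. Now integrate.
\end{proof}

Let $\vol_X$ be the Lebesgue measure on $T_X^*\T$ defined by $\Omega_X^k$.

\begin{prop}\label{volume}
The measure $\nu_X(E)=\vol_X(G_X(E))$ on $\ML$ is a positive multiple of $m$.
\end{prop}

\begin{proof}
Work in the interior of one of the $N$-dimensional train track cones. By Lemma \ref{lip}, $G_X$ is differentiable almost everywhere with bounded derivative. Define a $1$-form by
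\[
\eta_X(w)(z)=\Omega_X\big(G_X(w),\,D_wG_X(z)\big).
\]
Since $\Omega_X$ is alternating, Proposition \ref{lengths}(iii) gives
\[
\eta_X(w)(z)=\lim_{t\to0}\frac1t\Cos_X(w,w+tz)
\]
at each point of differentiability. Intersection number is locally Lipschitz and $i(w,w)=0$, so $i(w,w+tz)/t$ stays bounded. Lemma \ref{angles} now shows that $\eta_X=\eta_Y$ almost everywhere, for any $X,Y\in\T$.

We have $d\eta_X=2\,G_X^*\Omega_X$ in the sense of distributions. Indeed, this identity holds for smooth maps, and mollifications of $G_X$ converge locally uniformly while their derivatives converge in $L^2_{\mathrm{loc}}$. Hence $G_X^*\Omega_X=G_Y^*\Omega_Y$ almost everywhere. Taking $k$-th exterior powers, we see that $G_X$ and $G_Y$ have the same Jacobian almost everywhere.

The map $G_X$ is injective and Lipschitz on each closed cone. By the area formula, $\nu_X$ is absolutely continuous, and its density is the absolute value of this Jacobian. Therefore $\nu_X$ does not depend on $X$. For a mapping class $\phi$, invariance of the Weil--Petersson form gives $\nu_{\phi X}(\phi E)=\nu_X(E)$. So $\nu_X$ is invariant under the mapping class group. Its density with respect to $m$ is then constant, by ergodicity, and it is not zero because $G_X$ is onto.
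\end{proof}

\begin{theorem}\label{centroid}
The function $B$ is $C^1$, and the centroid of $K_X$ is $-\frac1{N+1}\,d_X\log B$.
\end{theorem}

\begin{proof}
The measure $m$ is homogeneous of degree $N$. If $F$ is continuous on $\ML$ and homogeneous of degree $j\ge0$, integration along rays gives
\begin{equation}\label{polar}
\int_{\ML}F\,e^{-\ell_\lambda(X)}\,dm=(N+j)!\int_{\ell_\lambda(X)\le1}F\,dm .
\end{equation}
In particular $N!\,B(X)=\int e^{-\ell_\lambda(X)}\,dm$.

By Proposition \ref{lengths}(i) and compactness of the projectivization of $\ML$, for $X$ near a given $X_0$ the function $\ell_\lambda(X)$ is comparable to $\ell_\lambda(X_0)$, and $d_X\ell_\lambda$ is bounded by a multiple of $\ell_\lambda(X_0)$. So we may differentiate under the integral, and the derivative is continuous. Using \eqref{polar} with $j=1$,
\[
d_XB=-\frac1{N!}\int_{\ML} G_X(\lambda)\,e^{-\ell_\lambda(X)}\,dm=-(N+1)\int_{\ell_\lambda(X)\le1}G_X(\lambda)\,dm .
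\]
By Proposition \ref{volume}, the last integral is $B(X)$ times the centroid of $K_X$.
\end{proof}

\section{The centered norm}

We now translate $K_X$ so that its centroid is at the origin. By Theorem \ref{centroid}, this changes Thurston's norm by an exact form. Correcting a Lipschitz norm by an exact form, and then integrating along paths as we do in Section \ref{paths}, is the method of \cite{AB}.

\begin{definition}
The \emph{centered norm} of $v\in T_X\T$ is
\[
\|v\|^c=\|v\|+\frac1{N+1}\,d\log B(v).
\]
\end{definition}

The next lemma is the classical inequality of Minkowski and Radon. We include its short proof.

\begin{lemma}\label{minkowski}
Let $K\subset\R^N$ be a convex body with centroid $z$, and let $f$ be an affine function. Then
\[
f(z)-\min_Kf\le N\big(\max_Kf-f(z)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\min_Kf=0$, $\max_Kf=1$ and $\vol K=1$. For $0\le s\le1$, the homothety of ratio $s$ about a point of $K$ where $f=0$ maps $K$ into $K\cap\{f\le s\}$. So this set has volume at least $s^N$, and
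\[
f(z)=\int_Kf\le\int_0^1(1-s^N)\,ds=\frac N{N+1}.
\]
This is the stated inequality.
\end{proof}

\begin{prop}\label{quasisym}
Every tangent vector satisfies $\|-v\|^c\le N\|v\|^c$. Equivalently,
\begin{equation}\label{inf}
\|-v\|\le N\|v\|+d\log B(v).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{minkowski} to $K_X$ and $f(\xi)=\xi(v)$. Here $\max f=\|v\|$ and $\min f=-\|-v\|$, while $f(z)=-\frac1{N+1}d\log B(v)$ by Theorem \ref{centroid}. Thus $f(z)-\min f=\|-v\|^c$ and $\max f-f(z)=\|v\|^c$. Collecting the terms containing $d\log B$ gives \eqref{inf}.
\end{proof}

\section{Reversing paths}\label{paths}

Write $\bar c$ for the path $c$ traversed backwards.

\begin{prop}\label{reverse}
Every piecewise $C^1$ path $c$ from $X$ to $Y$ satisfies
\[
\len(\bar c)\le N\len(c)+\log B(Y)-\log B(X).
\]
\end{prop}

\begin{proof}
We have $\len(\bar c)=\int\|-\dot c\|$. Integrate \eqref{inf} with $v=\dot c$, using that $B$ is $C^1$.
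\end{proof}

\begin{proof}[Proof of the Main Theorem]
In Proposition \ref{reverse} let $c$ be a geodesic from $X$ to $Y$. Then $\len(c)=d(X,Y)$ and $\len(\bar c)\ge d(Y,X)$.
\end{proof}

\begin{cor}
If the endpoints of $c$ differ by a mapping class, then $\len(\bar c)\le N\len(c)$, however far $c$ travels into the thin part.
\end{cor}

\begin{proof}
The function $B$ takes the same value at the two endpoints.
\end{proof}

\section{Applications}\label{apps}

We begin with the best constants. At large scales, half of $N$ is enough.

\begin{theorem}\label{coarse}
For all $X,Y\in\T$,
\begin{align}
d(Y,X)&\le\tfrac N2\,d(X,Y)+\log B(Y)-\log B(X)+C,\label{c1}\\
d(Y,X)&\le d(X,Y)+L(Y)+C.\label{c2}
\end{align}
\end{theorem}

\begin{proof}
Put $D=d(X,Y)$. Roman numerals refer to Proposition \ref{markings}. By (iv) there is $\beta\in M_Y$, and then by (iii) there is $\alpha\in M_X$, such that
\[
e^{d(Y,X)}\lesssim\frac{\ell_\beta(X)}{\ell_\beta(Y)}\lesssim\frac{i(\alpha,\beta)\,\ell_{\bar\alpha}(X)}{\ell_\beta(Y)} .
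\]
In particular $i(\alpha,\beta)>0$. Let $\alpha_0$ be the member of $\{\alpha,\bar\alpha\}$ in $P_X$, and let $\beta_0$ be the member of $\{\beta,\bar\beta\}$ in $P_Y$. By (ii),
\[
\ell_{\bar\alpha}(X)\asymp\frac{e^{-u_X(\alpha_0)}}{\ell_\alpha(X)}\le\frac{e^{D-u_X(\alpha_0)}}{\ell_\alpha(Y)} .
\]
Therefore
\begin{equation}\label{step}
d(Y,X)\le D-u_X(\alpha_0)+\log\frac{i(\alpha,\beta)}{\ell_\alpha(Y)\,\ell_\beta(Y)}+C .
\end{equation}
Let $Q=P_X\setminus\{\alpha_0\}$. Put $E=u_Y(\beta_0)$ if $\beta_0\notin Q$, and $E=0$ if $\beta_0\in Q$. We claim that the logarithm in \eqref{step} is at most $E+C$.

Suppose $\beta_0\notin Q$. By (iii) we have $\ell_\alpha(Y)\gtrsim i(\alpha,\beta)\,\ell_{\bar\beta}(Y)$, and the claim follows from (ii).

Suppose $\beta_0\in Q$. Then $\alpha$ is disjoint from $\beta_0$ and different from it. Since $\alpha$ crosses $\beta$, we must have $\beta=\bar\beta_0$, so $\ell_\beta(Y)\gtrsim1$. Cut $S$ along $P_Y\setminus\{\beta_0\}$, and let $W$ be the one-holed torus or four-holed sphere containing $\beta_0$ and $\beta$. The only nonperipheral curve in $W$ that misses $\beta_0$ is $\beta_0$ itself. So $\alpha$ meets $W$ in essential arcs, and there are at most $\sum_{\gamma\in P_Y}i(\alpha,\gamma)$ of them. Each arc lies in a pair of pants of $W\setminus\beta_0$, and so crosses $\beta$ at most twice. By (ii) and (iii),
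\[
i(\alpha,\beta)\le2\sum_{\gamma\in P_Y}i(\alpha,\gamma)\lesssim\ell_\alpha(Y),
\]
which proves the claim in this case too.

We now have $d(Y,X)\le D-u_X(\alpha_0)+E+C$. Since $E\le L(Y)$, this gives \eqref{c2}. For \eqref{c1}, note that $h_X(\gamma)\le h_Y(\gamma)+D$ for every curve $\gamma$, and hence $u_X(\gamma)\le u_Y(\gamma)+D$. Thus
\[
U(X)-u_X(\alpha_0)=\sum_{\gamma\in Q}u_X(\gamma)\le(k-1)D+\sum_{\gamma\in Q}u_Y(\gamma)\le(k-1)D+U(Y)-E .
\]
It follows that $d(Y,X)\le kD+U(Y)-U(X)+C$, and (v) finishes the proof.
\end{proof}

\begin{theorem}\label{optimal}
Suppose that $A,A'\ge0$ and an arbitrary function $\Psi:\T\to\R$ satisfy
\[
d(Y,X)\le A\,d(X,Y)+\Psi(Y)-\Psi(X)+A'\qquad\text{for all }X,Y\in\T .
\]
Then $A\ge N/2$. If $A'=0$, then $A\ge N/2+1$. If $\Psi=b\log B$ for a constant $b$, then $b\ge1$.
\end{theorem}

\begin{proof}
When the inequality is summed around a cycle, the terms in $\Psi$ cancel. The cycle in Example \ref{ex2} gives $kT\le A(T+O(1))+(k+1)A'$, so $A\ge k$.

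If $A'=0$, use the cycle in Example \ref{ex3} and let $T\to\infty$. We get $ka+\log(2-e^{-a})\le Aa$. Dividing by $a$ and letting $a\to0$ gives $A\ge k+1$.

For the last statement take $X=X_0$ and $Y=X_1$ in Example \ref{ex1}, with $a=T$. Then $d(X,Y)$ is bounded and $d(Y,X)\ge T$, while $\log B(Y)-\log B(X)=T+O(1)$ by Proposition \ref{markings}(v).
\end{proof}

We turn to the problem of Papadopoulos and Th\'eret. The Main Theorem enters through the following lemma.

\begin{lemma}\label{back}
If $d(Y,X)\le1/L(X)$, then $d(X,Y)\le C$.
\end{lemma}

\begin{proof}
Put $t=d(Y,X)$ and let $\alpha\in P_X$. There is a curve $\beta$ crossing $\alpha$ with
\[
\ell_\beta(Y)\le2\,i(\alpha,\beta)\big(h_Y(\alpha)+C\big).
\]
Indeed, if $\alpha\in P_Y$ take its dual in $M_Y$, and otherwise take a curve of $P_Y$ that crosses $\alpha$. On the other hand, $2\,i(\alpha,\beta)\,h_X(\alpha)\le\ell_\beta(X)\le e^t\ell_\beta(Y)$. Since $t\,h_X(\alpha)\le1$, we obtain
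\[
h_Y(\alpha)+C\ge e^{-t}h_X(\alpha)\ge h_X(\alpha)-1 .
\]
So $u_X(\alpha)\le u_Y(\alpha)+C$. Summing over $P_X$ and using Proposition \ref{markings}(v) gives $\log B(X)\le\log B(Y)+C$. The Main Theorem, with $X$ and $Y$ exchanged, now gives $d(X,Y)\le Nt+C\le N+C$.
\end{proof}

\begin{prop}\label{ratio}
For every $X\in\T$ we have $-K_X\subset C\,L(X)\,K_X$. Equivalently, $\|-v\|\le C\,L(X)\,\|v\|$ for all $v\in T_X\T$.
\end{prop}

\begin{proof}
Let $\lambda\ne0$. By Proposition \ref{thurston}(ii) there is $\mu\neq0$ with $G_X(\mu)=-G_X(\lambda)$. We must show that $\ell_\mu(X)\le C\,L(X)\,\ell_\lambda(X)$.

Put $t=1/L(X)\le1$. By Proposition \ref{thurston}(iii), choose $Y$ with $d(Y,X)=t$ and $\ell_\mu(Y)=e^{-t}\ell_\mu(X)$. By Lemma \ref{back}, $\ell_\lambda(Y)\le C\ell_\lambda(X)$. The point $X$ is critical for $\ell_\lambda+\ell_\mu$, hence a global minimum. Therefore
\[
\ell_\lambda(X)+\ell_\mu(X)\le\ell_\lambda(Y)+\ell_\mu(Y)\le C\ell_\lambda(X)+e^{-t}\ell_\mu(X).
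\]
Since $1-e^{-t}\ge t/2$, the required bound follows.
\end{proof}

\begin{theorem}\label{systole}
For all $X,Y\in\T$,
\[
d(Y,X)\le C\,\max\Big\{1,\log\frac1{\sys Y}\Big\}\,d(X,Y).
\]
Conversely, for every sufficiently small $\varepsilon>0$ there are $X\ne Y$ with $\sys X\ge\sys Y=\varepsilon$ and $d(Y,X)\ge\frac12\log(1/\varepsilon)\,d(X,Y)$.
\end{theorem}

\begin{proof}
If $d(X,Y)\ge1$, the first inequality follows from \eqref{c2}. Otherwise let $c$ be a geodesic from $X$ to $Y$. Each point $Z$ of $c$ has $d(Z,Y)\le1$, so $\sys Y\le e\sys Z$ and $L(Z)\le2L(Y)$. Integrating Proposition \ref{ratio} gives
\[
d(Y,X)\le\len(\bar c)\le C\,L(Y)\len(c)=C\,L(Y)\,d(X,Y).
\]
For the converse take $X=X_0$ and $Y=X_1$ in Example \ref{ex1}, with $a=T=\frac12\log(1/\varepsilon)$. Then $d(Y,X)\ge T$, and $d(X,Y)\le\log2+o(1)\le1$.
\end{proof}

Next we consider the symmetrized distance $\delta(X,Y)=d(X,Y)+d(Y,X)$. It is within a factor of $2$ of the length spectrum metric $\max\{d(X,Y),d(Y,X)\}$.

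\begin{theorem}\label{symm}
Let $\rho$ be the distance defined by the Finsler norm $\|v\|+\|-v\|$. Then $\delta\le\rho\le(N+1)\,\delta$. Moreover, every geodesic of $d$ from $X$ to $Y$ has $\rho$-length at most $(N+1)\,\delta(X,Y)$.
\end{theorem}

\begin{proof}
The $\rho$-length of a path $c$ is $\len(c)+\len(\bar c)$, so $\delta\le\rho$. The inequality $\ell_\lambda(X)\le e^{d(Y,X)}\ell_\lambda(Y)$ and the homogeneity of $m$ give $B(Y)\le e^{N d(Y,X)}B(X)$. If $c$ is a geodesic from $X$ to $Y$, Proposition \ref{reverse} therefore yields
\[
\len(c)+\len(\bar c)\le(N+1)\,d(X,Y)+N\,d(Y,X). \qedhere
\]
\end{proof}

Finally, Thurston's \emph{earthquake norm} assigns the value $\ell_\lambda(X)$ to the infinitesimal left earthquake along $\lambda$ at $X$. We denote it by $\|\cdot\|_e$ and its distance by $d_e$. Right earthquakes give the reversed distance. Huang, Ohshika, Pan and Papadopoulos \cite{HOPP} asked whether the two are bi-Lipschitz equivalent.

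\begin{cor}\label{quake}
For $v\in T_X\T$ we have $\|-v\|_e\le C\,L(X)\,\|v\|_e$. The ratio $d_e(Y,X)/d_e(X,Y)$ is unbounded.
\end{cor}

\begin{proof}
Weil--Petersson duality is a linear isomorphism taking the infinitesimal earthquake along $\lambda$ to $d_X\ell_\lambda$ (see \cite{Wo,HOPP}). So it takes the unit ball of $\|\cdot\|_e$ to $K_X$, and the first statement is Proposition \ref{ratio}.

Suppose the ratio were bounded by $A$. A continuous Finsler norm is the one-sided derivative of its distance, so $\|-v\|_e\le A\|v\|_e$ for all $v$. Then $-K_X\subset AK_X$ for all $X$. Hence $\|-v\|\le A\|v\|$ for all $v$, and $d(Y,X)\le A\,d(X,Y)$ for all $X,Y$. This contradicts Example \ref{ex1}.
\end{proof}

\end{document}
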